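# A short proof of Lott's theorem on the form Laplacian under collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lott proved that the low spectrum of the Hodge Laplacian on an affine fiber bundle with small infranil fibers is the spectrum of a superconnection Laplacian on the base. We derive this from Cartan's formula and an elementary Poincaré inequality. The proof uses no Weitzenböck formula. It also gives a stronger theorem: the curvatures of the total space and of the horizontal distribution disappear from the estimate.

## 1. Statements

### Setting

Let $N$ be a connected, simply connected nilpotent Lie group of dimension $k$, with Lie algebra $\mathfrak n$. Give $N$ the flat connection for which left-invariant fields are parallel. Its affine transformations are the maps $x\mapsto a\psi(x)$ with $a\in N$ and $\psi\in\operatorname{Aut}N$.

An *infranilmanifold* is a compact quotient $Z=\Gamma\backslash N$ by a discrete, freely acting group of affine transformations whose subgroup $\Gamma_0$ of left translations has finite index.

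Following [L1], a *Riemannian affine fiber bundle* is a bundle $\pi:M\to B$ of closed manifolds, with fiber $Z$ and structure group $\operatorname{Aff}(Z)$, together with:

- a horizontal distribution whose parallel transport is affine;
- a smooth family of parallel metrics on the fibers $Z_b$;
- a metric on $B$.

These data define a metric on $M$. Let $\delta$ be the largest intrinsic diameter of a fiber. Let $\Pi$ be the second fundamental form of the fibers, measured in the Hilbert–Schmidt norm, and let $T$ be the curvature of the horizontal distribution. Write $R^M$ for the curvature tensor of $M$, and $R^Z$, $\operatorname{scal}^Z$ for the curvature tensor and scalar curvature of the fibers.

The parallel forms on the fibers make up a graded vector bundle $E\to B$, with the fiberwise $L^2$ inner product $h^E$. The horizontal distribution identifies $\Omega(B;E)$ isometrically with the space $\Omega_0\subset\Omega(M)$ of *fiberwise parallel forms*. The restriction of $d$ to $\Omega_0$ is a flat superconnection $\mathbb A$ of degree 1. Put
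$$\Delta^E=\mathbb A\mathbb A^*+\mathbb A^*\mathbb A,\qquad \Delta^M=dd^*+d^*d.$$
A subscript $p$ denotes total degree $p$.

### Known results

**Theorem 1** (Lott [L1, Theorem 1]). *There are $A,A',C>0$, depending only on $\dim M$, such that if $\|R^Z\|_\infty\delta^2\le A'$, then for every $p$ the spectra of $\Delta^M_p$ and $\Delta^E_p$ agree in*
$$\Big[0,\ A\delta^{-2}-C\big(\|R^M\|_\infty+\|\Pi\|_\infty^2+\|T\|_\infty^2\big)\Big).$$

Lott combined this with the Cheeger–Fukaya–Gromov structure theory to treat any collapse with bounded curvature to a smooth limit. Call two metrics, or two nonnegative numbers, *$\epsilon$-close* if each is at most $e^\epsilon$ times the other. Let $\lambda_{p,j}$ denote the $j$-th eigenvalue in degree $p$, counted with multiplicity.

**Theorem 2** (Lott [L1, Theorem 2]). *Fix a closed connected Riemannian manifold $B$. Given $n$, $\epsilon>0$ and $K\ge0$, there are $A,A',C>0$ with the following property. Let $M^n$ be closed and connected, with $\|R^M\|_\infty\le K$ and $\tau:=d_{GH}(M,B)\le A'$. Then there is a graded Euclidean vector bundle $E\to B$ with a flat superconnection of degree 1 such that $\lambda_{p,j}(M)$ and $\lambda_{p,j}(B;E)$ are $\epsilon$-close whenever*
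$$\min\big(\lambda_{p,j}(M),\lambda_{p,j}(B;E)\big)\le A\tau^{-2}-C.$$

To my knowledge, Lott's is the only existing proof of Theorem 1 in full generality. Later work on singular limits and Dirac operators [L2, L3, Ro] builds on it. Colbois and Courtois [CC] treated circle bundles. For principal torus bundles with an invariant metric, Jammes [J] found a sharp threshold, independent of curvature, below which all eigenforms are invariant. His result requires a global torus action, so it does not cover nonabelian fibers or monodromy.

### What is new

**Theorem A.** *For each $k\ge1$ there is $a_k>0$ such that, on every Riemannian affine fiber bundle with $k$-dimensional fibers, every eigenform of $\Delta^M$ with eigenvalue less than*
$$\mu:=a_k\delta^{-2}-4\|\Pi\|_\infty^2-8\|\operatorname{scal}^Z\|_\infty$$
*is fiberwise parallel. For every $p$, the operators $\Delta^M_p$ and $\Delta^E_p$ have the same eigenvalues in $[0,\mu)$, with the same multiplicities.*

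Neither $R^M$ nor $T$ appears, and the constants do not depend on $\dim B$.

*Theorem A implies Theorem 1.* If $k=0$, then $M=B$ and there is nothing to prove. Otherwise let $n=\dim M$ and $a=\min_{k\le n}a_k$. Take $A=a/2$, $A'=a/(16n^2)$ and $C=4$. Since $|\operatorname{scal}^Z|\le n^2|R^Z|$, the hypothesis gives $\mu\ge A\delta^{-2}-4\|\Pi\|_\infty^2$. ∎

Lott's proof has three stages:

1. He identifies the projection onto parallel forms with a metric-independent averaging operator, and shows that it commutes with each of the three components of $d$.
2. He proves a spectral gap for the Hodge Laplacian of a fiber. This uses the Weitzenböck formula and an eigenvalue bound from comparison geometry.
3. He transfers the gap to $M$. This uses the Weitzenböck formulas of both $M$ and the fiber, a comparison of their connections, and the Gauss equation.

Here the first stage is replaced by the remark that $d$ and $d^*$ commute with isometries. The Hodge Laplacian of the fiber is never used. All the Weitzenböck arguments are replaced by one identity, (4) below, which bounds the vertical derivatives of $\eta$ directly by $d\eta$ and $d^*\eta$.

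As in [L1], we pass to a nilmanifold cover and use a scalar Poincaré inequality. We also use the formula for the scalar curvature of a nilpotent group, only to identify the error term. These steps are proved below, and no lemma of [L1] is used. Sections 2–5 prove Theorem A. Section 6 deduces Theorem 2 from the same structure theory that Lott uses.

Using Cartan's formula as a chain homotopy is classical. The idea of anticommuting a vertical operator with a total one is familiar from adiabatic limits [BC].

### Standard facts used for Theorem A

Besides basic Riemannian geometry and the spectral theorem for elliptic operators, we use three textbook facts.

- **Malcev** [Ra, Ch. II]. If $\Gamma_0$ is a lattice in $N$, then $\log\Gamma_0$ spans $\mathfrak n$, and the image of $\Gamma_0$ in $N/[N,N]$ is a lattice.
- **Minkowski.** A finite subgroup of $GL_r(\mathbb Z)$ injects into $GL_r(\mathbb Z/3)$.
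- **Chow.** In a free nilpotent Lie group, the Carnot–Carathéodory balls defined by the generators are open and relatively compact.

## 2. The local model

An affine trivialization over a small open set $U\subset B$ gives a covering $U\times N\to\pi^{-1}(U)$. Let $N$ act on $U\times N$ by left translation. The word *invariant* will refer to this action.

**Lemma 1.** *The lifted horizontal distribution and the lifted metric are invariant. The operators $d$ and $d^*$ preserve $\Omega_0$, and $\Delta^M|_{\Omega_0}=\Delta^E$.*

*Proof.* Parallel transport in $U\times N$ along a path in $U$ is an affine map $x\mapsto a\psi(x)$ that commutes with the deck group. Hence $a\psi(\gamma)a^{-1}=\gamma$ for all $\gamma\in\Gamma_0$. Since $\log\Gamma_0$ spans $\mathfrak n$, the automorphism $a\psi(\cdot)a^{-1}$ is the identity. Parallel transport is therefore the right translation $x\mapsto xa$, which commutes with left translations. So the horizontal distribution is invariant, and hence so is the metric.

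It follows that $\Omega_0$ consists exactly of the forms whose local lifts are invariant. Since $d$ and $d^*$ commute with isometries, they preserve $\Omega_0$. Their restrictions to $\Omega_0$ are adjoint to each other, so they are $\mathbb A$ and $\mathbb A^*$. ∎

Choose an invariant orthonormal frame $e_1,\dots,e_n$ on $U\times N$ with $e_1,\dots,e_k$ vertical. The indices $i,j,l$ run over $1,\dots,k$, and the index $a$ runs over $1,\dots,n$. Let $\theta^a$ be the dual coframe, and let $\iota_a$ be contraction with $e_a$. Invariant fields project to $U$, so $[e_a,e_i]$ is both invariant and vertical:
$$[e_a,e_i]=\sum_j c_{ai}^j\,e_j,\qquad c_{ai}^j\in C^\infty(U).$$

Let $D_a$ differentiate the coefficients of a form along $e_a$:
$$D_a\Big(\sum_I f_I\theta^I\Big)=\sum_I(e_af_I)\,\theta^I.$$
Define
$$D\eta=\sum_i\theta^i\otimes D_i\eta,\qquad H=\sum_i\iota_iD_i.$$
Any two frames of this kind, even from different trivializations, differ by a block orthogonal matrix that is locally constant along the fibers. So $D$ and $H$ are globally defined on $M$. Indeed, $D$ is the flat connection along the fibers.

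By nilpotency, $\operatorname{div}e_i=\sum_jc_{ji}^j=-\operatorname{tr}\operatorname{ad}e_i=0$. Thus $D_i^*=-D_i$. Formal adjoints are computed locally, so $H^*=-\sum_i\theta^i\wedge D_i$, and
$$D^*D=-\sum_iD_i^2,\qquad |H\eta|\le\sqrt k\,|D\eta|,\qquad |H^*\eta|\le\sqrt k\,|D\eta|. \tag{1}$$

## 3. The identity

Define 1-forms
$$\sigma_{ij}=\sum_a\big(c_{ai}^j+c_{aj}^i\big)\theta^a,$$
and put $|\sigma|^2=\sum_{i,j}|\sigma_{ij}|^2$. Lemma 3 will show that $|\sigma|$ does not depend on the frame.

**Lemma 2.** *For every smooth form $\eta$ on $M$,*
$$\|D\eta\|\le\sqrt k\,\big(\|d\eta\|+\|d^*\eta\|+\|\sigma\|_\infty\|\eta\|\big).$$

*Proof.* In this proof, repeated indices are summed, and 1-forms act by exterior multiplication.

The Lie derivative along $e_i$ sends $\theta^j$ to $c_{ai}^j\theta^a$ and annihilates the horizontal coframe. Cartan's formula therefore reads
$$d\iota_i+\iota_id=D_i+c_{ai}^j\,\theta^a\iota_j. \tag{2}$$
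Next, $d(f\theta^I)=(e_af)\,\theta^a\wedge\theta^I+f\,d\theta^I$, and $d\theta^I$ is invariant. Hence
$$[d,D_i]=\theta^a[D_a,D_i]=c_{ai}^j\,\theta^aD_j. \tag{3}$$
By (2) and (3),
$$
\begin{aligned}
dH+Hd&=(d\iota_i+\iota_id)D_i-\iota_i[d,D_i]\\
&=D_iD_i+c_{ai}^j\,\theta^a\iota_jD_i+c_{ai}^j\,\theta^a\iota_iD_j .
\end{aligned}
$$
In the last term we used $\iota_i\theta^a=-\theta^a\iota_i$ for $a\ne i$; the terms with $a=i$ vanish because $[e_i,e_i]=0$. Exchanging $i$ and $j$ in that term gives
$$\boxed{\,D^*D=-(dH+Hd)+\sigma_{ij}\,\iota_jD_i\,.} \tag{4}$$

By Cauchy–Schwarz, $|\sigma_{ij}\iota_jD_i\eta|\le\sqrt k\,|\sigma|\,|D\eta|$. Apply (4) to $\eta$, pair with $\eta$, and use (1):
$$
\begin{aligned}
\|D\eta\|^2&=-\langle H\eta,d^*\eta\rangle-\langle d\eta,H^*\eta\rangle+\langle\sigma_{ij}\iota_jD_i\eta,\eta\rangle\\
&\le\sqrt k\,\|D\eta\|\,\big(\|d^*\eta\|+\|d\eta\|+\|\sigma\|_\infty\|\eta\|\big).\qquad∎
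\end{aligned}
$$

**Lemma 3.** $|\sigma|^2=4|\Pi|^2-8\operatorname{scal}^Z$.

*Proof.* Let $\nabla$ be the Levi-Civita connection. It is torsion-free and the frame is orthonormal, so
$$\sigma_{ij}(e_a)=-\langle\nabla_{e_i}e_a,e_j\rangle-\langle\nabla_{e_j}e_a,e_i\rangle .$$
For horizontal $e_a$ this equals $2\langle\Pi(e_i,e_j),e_a\rangle$. These terms contribute $4|\Pi|^2$.

Put $|c|^2=\sum_{i,j,l}(c_{li}^j)^2$. By nilpotency, the vertical terms contribute
$$2|c|^2+2\sum_l\operatorname{tr}\big((\operatorname{ad}e_l)^2\big)=2|c|^2.$$

It remains to check the classical formula $\operatorname{scal}^Z=-\frac14|c|^2$. On a fiber, the traced definition of curvature is
$$\operatorname{Ric}(X,X)=\operatorname{div}(\nabla_XX)-X(\operatorname{div}X)-\operatorname{tr}\big((\nabla X)^2\big).$$
For $X=e_l$ the first two terms vanish, since invariant fields on $N$ are divergence-free. The matrix $\langle\nabla_{e_i}e_l,e_j\rangle$ has symmetric part $-\frac12\sigma_{ij}(e_l)$ and skew part $-\frac12c_{ij}^l$. Summing over $l$ gives $\operatorname{scal}^Z=-\frac14\cdot2|c|^2+\frac14|c|^2=-\frac14|c|^2$. ∎

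## 4. The Poincaré inequality

The next lemma is the standard translation argument of Varopoulos (see [EGS, §8]), carried out on a free nilpotent group so that no curvature hypothesis is needed. I claim no novelty for it. Uniform doubling and Poincaré inequalities on nilpotent groups are treated in [UD].

**Lemma 4.** *Let $Y=\Gamma_0\backslash N$ carry any metric induced by a left-invariant one. If $u$ is a smooth function on $Y$ with mean zero, then*
$$\|u\|^2\le P_k\,(\operatorname{diam}Y)^2\,\|du\|^2,$$
*where $P_k$ depends only on $k$.*

*Proof.* Normalize the measure on $Y$ to have total mass 1. Let $G$ be the free nilpotent Lie group of step $k$ on generators $X_1,\dots,X_k$. Sending the $X_i$ to an orthonormal basis $e_i$ of $\mathfrak n$ defines a homomorphism $G\to N$. Through it, $G$ acts on $Y$ on the right. The action preserves measure because $N$ is unimodular.

Let $G_r$ be the Carnot–Carathéodory ball of radius $r$. It consists of the endpoints of paths from the identity with velocity $\sum_i v_i(t)X_i$ and $\int|v|\,dt<r$. Its Haar measure $|G_r|$ is finite and positive. The dilation $X_i\mapsto2X_i$ shows that $|G_{2r}|=2^Q|G_r|$ for some $Q=Q(k)$. Differentiating $u$ along such a path and taking $L^2$ norms gives
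$$\|u(\,\cdot\,w)-u\|\le2r\,\|du\|\qquad\text{for }w\in G_{2r}. \tag{5}$$

Let $r>\operatorname{diam}Y$ and $x,y\in Y$. A path in $Y$ with velocity $\sum_i v_ie_i$ lifts to a path in $G$ with velocity $\sum_i v_iX_i$. So $y=xz$ for some $z\in G_r$. Since $zG_r\subset G_{2r}$,
$$\int_{G_r}|u(yw)-u(x)|^2\,dw\le\int_{G_{2r}}|u(xw)-u(x)|^2\,dw .$$
Integrate over $x$ and $y$. The left side becomes $2|G_r|\,\|u\|^2$, because $u$ has mean zero. By (5), the right side is at most $4r^2|G_{2r}|\,\|du\|^2$. Letting $r\downarrow\operatorname{diam}Y$ proves the lemma with $P_k=2^{Q+1}$. ∎

**Lemma 5.** *If a smooth form $\eta$ on $M$ is $L^2$-orthogonal to $\Omega_0$, then*
$$\|\eta\|^2\le C_k\,\delta^2\,\|D\eta\|^2,$$
*where $C_k$ depends only on $k$.*

*Proof.* Fix $b\in B$. Let $Y=\Gamma_0\backslash N\to Z_b$ be the Riemannian covering with group $F=\Gamma/\Gamma_0$.

We first bound $\operatorname{diam}Y$. Sending the map $x\mapsto a\psi(x)$ to $\psi$ embeds $F$ in $\operatorname{Aut}N$. The induced action on $N/[N,N]$ preserves the image of $\Gamma_0$, which is a lattice. This action is faithful: an automorphism that is trivial on $\mathfrak n/[\mathfrak n,\mathfrak n]$ is unipotent, and a unipotent map of finite order is the identity. By Minkowski's theorem, $|F|\le3^{k^2}$.

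The closed $\delta$-balls about the points of one $F$-orbit cover $Y$. A minimizing geodesic spends length at most $2\delta$ in each of them. Hence
$$\operatorname{diam}Y\le2\cdot3^{k^2}\delta.$$

Since $\Omega_0=\Omega(B;E)$ is closed under multiplication by functions on $B$, the form $\eta$ is orthogonal to the parallel forms on each fiber separately. The invariant frame descends to $Y$, so the coefficients of $\eta$ over $b$ are functions $f_I$ on $Y$, with
$$\sum_I|f_I|^2=|\eta|^2,\qquad\sum_I|df_I|^2=|D\eta|^2.$$

Let $\bar f_I$ be the mean of $f_I$. The group $F$ acts isometrically on $Y$ and changes the frame by constant matrices. So $\sum_I\bar f_I\theta^I$ descends to a parallel form along $Z_b$. That form is orthogonal to $\eta$, which forces every $\bar f_I$ to vanish.

Apply Lemma 4 to each $f_I$, sum over $I$, and integrate over $B$. This gives the claim with $C_k=4\cdot9^{k^2}P_k$. ∎

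## 5. Proof of Theorem A

The operator $\Delta^E$ is elliptic and self-adjoint. So the $L^2$ closure of $\Omega_0$ has an orthonormal basis of eigenforms of $\Delta^E$ lying in $\Omega_0$. By Lemma 1, these are also eigenforms of $\Delta^M$.

Suppose $\Delta^M\eta=\lambda\eta$ and $\eta\notin\Omega_0$. Subtract from $\eta$ its components along the finitely many basis elements with eigenvalue $\lambda$. We may then assume that $\eta\ne0$ and $\eta\perp\Omega_0$. Since $\|d\eta\|^2+\|d^*\eta\|^2=\lambda\|\eta\|^2$, Lemmas 5 and 2 give
$$\|\eta\|^2\le C_k\delta^2\|D\eta\|^2\le3kC_k\,\delta^2\big(\lambda+\|\sigma\|_\infty^2\big)\|\eta\|^2 .$$
Put $a_k=(3kC_k)^{-1}$. By Lemma 3, $\lambda\ge a_k\delta^{-2}-\|\sigma\|_\infty^2\ge\mu$.

Thus, in every degree, the eigenspaces of $\Delta^M$ and $\Delta^E$ with eigenvalue below $\mu$ coincide. This proves Theorem A, and with it Theorem 1. ∎

## 6. Proof of Theorem 2

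The reduction to affine bundles follows Lott. It uses two published results.

**Dodziuk's theorem** [D]. *There is $J=J(n)$ such that, if two metrics on a closed $n$-manifold are $\epsilon$-close, then their eigenvalues $\lambda_{p,j}$ are $J\epsilon$-close for all $p$ and $j$.*

**Fibration theorem** ([F]; [CFG, Theorems 1.12 and 2.6, Propositions 3.6 and 4.9]). *Given $(B,g_B)$, $n$, $K$ and $\epsilon'>0$, there are $\tau_0,L>0$ with the following property. Let $(M^n,g)$ be closed and connected, with $\|R^M\|_\infty\le K$ and $d_{GH}(M,B)\le\tau_0$. Then $M$ has the structure of a Riemannian affine fiber bundle over $B$ such that:*

- *its total and base metrics are $\epsilon'$-close to $g$ and $g_B$;*
- *its tensors $R^M$, $\Pi$ and $T$ are bounded by $L$.*

This version is stated, for sequences, in [Ro, Theorem 2.1 and §2.2].

Apply it with $\epsilon'=\min(1,\epsilon/(2J))$. Replace the resulting base metric by $g_B$, keeping the horizontal distribution and the fiber metrics. The new total metric $g'$ is $2\epsilon'$-close to $g$, so
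$$\lambda_{p,j}(M,g)\ \text{ and }\ \lambda_{p,j}(M,g')\ \text{ are $\epsilon$-close for all }p,j. \tag{6}$$
Let $(E,\mathbb A,h^E)$ be the data attached to this bundle. If $k=0$, then (6) finishes the proof, so assume $k\ge1$.

Below, $c$ and $C$ denote positive constants depending only on $B,n,K,\epsilon$. The Gauss equation, applied before changing the base metric, gives $|\operatorname{scal}^Z|\le C$. The change does not affect the fibers, and it alters $|\Pi|$ and $|T|$ by bounded factors.

**The fiber diameter.** We need $\delta\le C\tau$. A bound of this form is part of [CFG, Theorem 2.6], but for smoothed metrics, so we check it for the original distance $\tau$.

Fix $\rho$ smaller than the injectivity radius of $B$, and let $U$ be the $\rho$-ball about a point $b$. Parallel transport along radial geodesics identifies $U\times Z_b$ with $\pi^{-1}(U)$. If $W$ is a variation field of these horizontal curves, then its horizontal part $W^h$ lifts a Jacobi field of $B$. Its vertical part $W^v$ satisfies
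$$\Big|\tfrac{d}{dt}|W^v|\Big|\le C\big(|\Pi|\,|W^v|+|T|\,|W^h|\big).$$
By Gronwall's inequality, $g$ and the product metric on $U\times Z_b$ agree up to a factor $C$.

Let $m=\dim B$, and decrease $\tau_0$ so that it is small compared with $\rho$. Take the product of maximal $C\tau$-separated sets in the $\rho/2$-ball and in $Z_b$, with $C$ large. This is a $4\tau$-separated subset of $(M,g)$ with at least $c\,\tau^{-m-1}\operatorname{diam}Z_b$ points. Since $d_{GH}(M,B)=\tau$, it yields a $\tau$-separated subset of $B$ of the same size. Such a subset has at most $C\tau^{-m}$ points. Hence $\operatorname{diam}Z_b\le C\tau$.

**Conclusion.** Theorem A, applied to $g'$, now gives constants $A_1,C_1>0$ such that
$$\lambda_{p,j}(M,g')=\lambda_{p,j}(B;E)$$
whenever either side is at most $A_1\tau^{-2}-C_1$. By (6), this holds if
$$\min\big(\lambda_{p,j}(M,g),\lambda_{p,j}(B;E)\big)\le e^{-\epsilon}\big(A_1\tau^{-2}-C_1\big).$$
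In that case (6) shows that $\lambda_{p,j}(M,g)$ is $\epsilon$-close to $\lambda_{p,j}(B;E)$. Take $A=e^{-\epsilon}A_1$, $C=e^{-\epsilon}C_1$ and $A'=\tau_0$. ∎
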